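\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\h}{\hat{h}}
\newcommand{\sep}{\mathrm{sep}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\title[A uniform primitive divisor theorem]{A uniform primitive divisor theorem for elliptic curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11B39, 14H52}
\keywords{Canonical height, divisibility sequence, elliptic curve, Frobenius, function field, isogeny, primitive divisor, Siegel's Theorem}

\begin{abstract}
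Consider the elliptic divisibility sequence of a non-torsion point on an elliptic curve with non-constant $j$-invariant, over a function field of genus $g$. Every term of index at least $C(g+1)^7$ is shown to have a primitive divisor, where $C$ is an absolute constant. The bound does not depend on the curve, the point, the constant field or the characteristic, and it holds in characteristics $2$ and $3$. For indices divisible by the characteristic, the proof rests on a uniform Siegel inequality obtained by descent along the Frobenius isogeny.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For every $n>6$, the number $2^n-1$ has a prime factor which divides no earlier term of its sequence. Zsigmondy \cite{zsig} proved the same for $a^n-b^n$, with $a>b>0$ coprime. Bilu, Hanrot and Voutier \cite{bhv} proved it for all Lucas and Lehmer sequences, with $30$ in place of $6$. In these theorems one bound serves for every sequence. This paper establishes a bound of that kind for elliptic curves over function fields of any characteristic.

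Let $K$ be the function field of a smooth, projective, geometrically connected curve of genus $g$, over a perfect field $k$ of characteristic $p\ge0$. Let $E/K$ be an elliptic curve. For a place $v$ of $K$ and a point $R\neq O$, put
$$
i_v(R)=\tfrac12\max\{0,-v(x(R))\},
$$
where $x$ is the coordinate on a Weierstrass equation which is minimal at $v$. The \emph{elliptic divisibility sequence} of a non-torsion point $P\in E(K)$ is the sequence of effective divisors
$$
D_n=\sum_v i_v(nP)\,(v),\qquad n\ge1 .
$$

\begin{definition}
A place $v$ is a \emph{primitive divisor} of $D_n$ if it occurs in $D_n$ and in no $D_m$ with $m<n$. The part of $D_n$ supported on its primitive divisors is written $D_n^*$.
\end{definition}

Thus $D_n$ has a primitive divisor precisely when $P$ has order exactly $n$ in some fibre of the N\'eron model.

\subsection{Background}

Over $\QQ$, Silverman \cite{silabc} showed that all but finitely many terms of an elliptic divisibility sequence have a primitive divisor. Over $\QQ(t)$, Everest, Ingram, Mah\'e and Stevens \cite{eims} bounded the exceptional indices independently of the curve and the point, using the height bound of Hindry and Silverman \cite{hs}. Ingram, Mah\'e, Silverman, Stange and Streng \cite{imsss} proved Silverman's theorem over every function field of characteristic zero, and raised the problem of a uniform bound.

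Naskr\k{e}cki \cite{nas} solved that problem in characteristic zero, with a bound depending only on $g$. He also treated ordinary curves in characteristic $p\ge5$. There his bounds involve $p$ and the inseparable degree of the $j$-invariant and, without a tameness hypothesis, further invariants of the elliptic surface. Curves with constant $j$-invariant were dealt with by Naskr\k{e}cki and Streng \cite{ns}. Some of those have to be excluded from any general statement.

\begin{example}
Suppose $p>0$ and $j(E)$ is a supersingular constant. No good fibre has a point of order $p$, and each of the finitely many bad places is primitive for at most one index. So $D_n$ has no primitive divisor for any large multiple $n$ of $p$.
\end{example}

This leaves the uniform problem for non-constant $j$-invariant in positive characteristic, where there are two obstacles. First, Szpiro's inequality degrades under Frobenius twisting, and so does the lower bound for the height which is derived from it. Second, the multiplicity of a place in $D_n$ grows whenever $n$ is multiplied by $p$. At a supersingular or bad place, the growth depends on how well multiples of $P$ approximate the points of order $p$. A priori, finitely many such places might account for all the new degree of a term. Since $n$ may equal $p$, an estimate with an unspecified dependence on $p$ cannot give a uniform result.

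\subsection{Main Results}

Write $\h$ for the canonical height, normalized so that $\deg D_n\sim n^2\h(P)$.

\begin{theorem}\label{main}
There is an absolute, effectively computable constant $C$ with the following property. Let $E/K$ have non-constant $j$-invariant and let $P\in E(K)$ be a non-torsion point. Then $D_n$ has a primitive divisor for every
$$
n\ge C(g+1)^7 .
$$
More precisely, for every such $n$,
$$
\deg D_n^*\ge\frac{n^2\,\h(P)}{50}>0 .
$$
If $p\mid n$, this inequality holds already for the part of $D_n^*$ supported at places of good ordinary reduction.
\end{theorem}

In particular, a single bound works over all the fields $\FF_q(t)$. The first obstacle is removed by the following form of Lang's conjecture, in which the inseparable degree of $j$ does not appear. Here $d(E)$ is the degree of the minimal discriminant.

\begin{theorem}\label{lang}
With $E$ and $P$ as in Theorem~\ref{main},
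$$
\h(P)\ge c\,\frac{d(E)}{(g+1)^6},
$$
where $c>0$ is absolute and effectively computable.
\end{theorem}

The second obstacle is removed by Proposition~\ref{siegel}, a Siegel inequality for all the points of order $p$ at once, with an error term independent of $p$. The descent maps used to prove it are those of Kramer \cite{kramer} and Voloch \cite{voloch}; see also Ulmer \cite{ulmer}. The idea of deducing Siegel's Theorem from such maps is Voloch's.

\medskip
\noindent\textbf{Question} Can the genus in Theorem~\ref{main} be replaced by the gonality?
\medskip

Theorem~\ref{lang} is proved in section~\ref{heights}, the Siegel inequality in section~\ref{approx}, and Theorem~\ref{main} in section~\ref{prim}.

\section{Heights in Every Characteristic}\label{heights}

\subsection{Notation}

Both theorems are unaffected by algebraic extension of the constants. From now on $k$ is algebraically closed and $j=j(E)\notin k$. All constants implied by $\ll$ and $O(\cdot)$ are absolute and effective; in particular they do not depend on $p$.

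\medskip
$\begin{array}{cl}
v & \textrm{a place of $K$, with value group $\ZZ$ and completion $K_v$;}\\[3pt]
\Delta_v & \textrm{the valuation of the minimal discriminant at $v$;}\\[3pt]
d=d(E) & \textrm{the sum $\sum_v\Delta_v$;}\\[3pt]
m_v & \textrm{$\max\{0,-v(j)\}$, so that $m_v\le\Delta_v$ and $\sum_vm_v=\deg j$;}\\[3pt]
N & \textrm{the number of places of multiplicative reduction;}\\[3pt]
a=a(E) & \textrm{the sum of $\Delta_v$ over the places of additive reduction;}\\[3pt]
\lambda_v & \textrm{the N\'eron local height, so that $\h=\sum_v\lambda_v$;}\\[3pt]
\mathbf B_2 & \textrm{the function of period $1$ equal to $x^2-x+\frac16$ on $[0,1]$.}
\end{array}$
\medskip

Three standard facts will be used; see \cite[Chapter III, Theorem 4.5]{langbook} and \cite[Chapter VI, Theorems 4.1 and 4.2]{ataec}.

\begin{itemize}
\item[(H1)] For an integral Weierstrass equation over a finite extension of $K_v$, with discriminant $\Delta$,
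$$
-\frac{m_v}{24}\le\lambda_v(R)-\frac12\max\{0,-v(x(R))\}\le\frac{v(\Delta)}{12}.
$$
Equality holds on the right if $R$ has non-singular reduction.
\item[(H2)] If $m_v=0$, then $\lambda_v\ge0$ and $\lambda_v(R\pm R')\ge\min\{\lambda_v(R),\lambda_v(R')\}$.
\item[(H3)] If $m_v>0$ and $R$ corresponds to $u$ under the Tate parametrization, then
$$
\lambda_v(R)=\frac{m_v}2\,\mathbf B_2\!\left(\frac{v(u)}{m_v}\right)+\epsilon(u),
$$
where $\epsilon(u)\ge0$, and $\epsilon(u)=0$ unless $v(u)/m_v\in\ZZ$.
\end{itemize}

Summing (H1) gives, for $O\ne R\in E(K)$,
\begin{equation}\label{degree}
\h(R)-\frac d{12}\le\sum_vi_v(R)\le\h(R)+\frac d{24}.
\end{equation}
The points with $i_v(R)>0$, together with $O$, make up the formal group at $v$. On it $i_v=v(z)$, where $z=-x/y$. Consequently
\begin{equation}\label{formal}
i_v(R)>0\ \text{ and }\ p\nmid b\quad\Longrightarrow\quad i_v(bR)=i_v(R).
\end{equation}

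\subsection{Behaviour Under Frobenius}

Suppose $p>0$. For a curve $E_1/K$, let $F:E_1\to E_1^{(p)}$ be the Frobenius isogeny and $V$ its dual. A curve with non-constant $j$-invariant is ordinary, so $V$ is separable. At a place of good ordinary reduction, $V$ extends to an \'etale isogeny of the smooth models.

\begin{lemma}\label{frob}
If $j\in K^p$ then $E\cong E_1^{(p)}$ for some $E_1/K$. If $E=E_1^{(p)}$, then
$$
\lambda_v(F(R))=p\lambda_v(R)\quad\text{and}\quad d(E_1)\le d(E)\le p\,d(E_1).
$$
At a good place, $R$ and $F(R)$ have reductions of the same order.
\end{lemma}

\begin{proof}
Choose $E'/K$ with $j(E')^p=j$. The only automorphisms of $E$ are $\pm1$, so $E$ is the twist of $E'^{(p)}$ by a character of order at most two. Take for $E_1$ the twist of $E'$ by that character.

The formula for $\lambda_v$ holds because the $p$-th power map is a field embedding which multiplies $v$ by $p$. Raising the coefficients of a minimal equation to the $p$-th power gives $d(E)\le p\,d(E_1)$. The number $d/12$ is the degree of the line bundle of invariant differentials on the N\'eron model. Since $V$ is separable, $V^*$ is a non-zero map between these bundles, and so $d(E_1)\le d(E)$. Finally, $F$ is bijective on the points of a good fibre.
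\end{proof}

Isogenous curves have the same good ordinary, good supersingular, multiplicative and additive places. This will be used without comment.

\subsection{Lang's conjecture}

The next lemma is the Fourier averaging argument of Hindry and Silverman \cite{hs}. For polynomial dependence on the Szpiro ratio, compare Petsche \cite{petsche}.

\begin{lemma}\label{fejer}
If $d\ll g+N+a$, then $\h(P)\gg d/(g+1)^6$ for every non-torsion $P\in E(K)$.
\end{lemma}

\begin{proof}
Put $X=a+\sum 1/m_v$, the sum being over the multiplicative places. Then $X\le d$. Since $j$ has a pole, $N+a\ge1$, and so $d\ll(g+1)(N+a)$. By Cauchy's inequality,
$$
X\ge\frac{a^2+N^2}{d}\gg\frac d{(g+1)^2}.
$$

Let $R=12P$ and let $L\ge2$ be an integer. At an additive place the multiples of $R$ have non-singular reduction, so $\lambda_v(sR)\ge\Delta_v/12$. At a multiplicative place, $\lambda_v(sR)\ge\frac12m_v\mathbf B_2(sb/m_v)$ for some integer $b$ independent of $s$. Now
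$$
\mathbf B_2(x)=\sum_{r\ge1}\frac{\cos2\pi rx}{\pi^2r^2}.
$$
By the positivity of Fej\'er's kernel, $\sum_{s=1}^{L}(1-s/L)\cos s\theta$ is always at least $-\frac12$. It equals $\frac12(L-1)$ when $\theta\in2\pi\ZZ$. Separating the terms with $m_v\mid r$ gives
$$
\sum_{s=1}^L\Bigl(1-\frac sL\Bigr)\mathbf B_2\Bigl(\frac{sb}{m_v}\Bigr)\ge\frac L{12m_v^2}-\frac1{12}.
$$
The good places contribute non-negative amounts. Therefore
$$
L^3\,\h(R)\ge\sum_{s=1}^L\Bigl(1-\frac sL\Bigr)\h(sR)\ge\frac{LX-d}{24}.
$$
Take $L=\lceil2d/X\rceil\ll(g+1)^2$.
\end{proof}

When $j\in K^p$ the hypothesis of Lemma~\ref{fejer} can fail. However, a point outside the image of Frobenius supplies a differential form which restores it. The same principle is used by R\"ossler \cite{rossler} to study purely inseparable points.

\begin{proof}[\sc Proof of Theorem~\ref{lang}.]
Suppose first that $p=0$ or $j\notin K^p$. Szpiro's inequality, in the form proved by Pesenti and Szpiro \cite[Th\'eor\`eme 0.1]{ps}, says that
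$$
d\le6(2g-2+\deg\mathfrak f),
$$
where $\mathfrak f$ is the conductor. By Ogg's formula $\deg\mathfrak f\le N+a$, so Lemma~\ref{fejer} applies.

Otherwise $E=E_1^{(p)}$. If $P=F(P_1)$ with $P_1\in E_1(K)$, then Lemma~\ref{frob} gives $\h(P)/d(E)\ge\h(P_1)/d(E_1)$. By induction on $\deg j$, it remains to treat the case $P\notin F(E_1(K))$.

Take a Weierstrass equation for $E_1$ and raise its coefficients to the $p$-th power. This gives an equation $G(x,y)=0$ for $E$, with discriminant $\Delta$, whose coefficients have differential zero. Put
$$
\eta=\frac{\mathrm dx(P)}{G_y(P)},\qquad\Theta=\Delta\,\eta^{\otimes12},
$$
and note that $G_x(P)\eta=-\mathrm dy(P)$. If $\eta=0$ then both coordinates of $P$ lie in $K^p$, which has been excluded. A change of equation for $E_1$ induces a change of variables whose coefficients are $p$-th powers, and this leaves $\Theta$ unchanged. So $\Theta$ may be computed from any equation for $E_1$ over a finite separable extension of $K_v$. Also
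\begin{equation}\label{theta}
\sum_vv(\Theta)=12(2g-2).
\end{equation}

For an integral equation, $v(\eta)\ge0$ whenever $P$ has non-singular reduction. Indeed, either $P$ is integral and one of $G_x(P)$, $G_y(P)$ is a unit, or $P$ lies in the formal group and $\eta$ is a unit times $\mathrm dz(P)$. Hence $v(\Theta)\ge0$ at the good places. At a multiplicative place, Tate's equation gives $\eta=\mathrm du/u$, and so
\begin{equation}\label{thetabad}
v(\Theta)\ge m_v-12 .
\end{equation}

Let $p\ge5$. At an additive place with uniformizer $\pi$, the curve $E_1$ becomes semistable over $K_v(\pi^{1/e})$ for some $e$ prime to $p$. For a semistable equation, the preceding paragraph shows that $\eta$ is an integral multiple of $\mathrm d\pi/\pi$. So \eqref{thetabad} holds at every bad place. Now \eqref{theta} gives $\deg j\ll g+N+a$. Since $d\le a+\deg j$, Lemma~\ref{fejer} applies.

Let $p\le3$. At an additive place use a minimal equation for $E_1$. By the Nullstellensatz, a fixed power of $\Delta$ lies in the ideal $(G,G_x,G_y)$ of $\ZZ[a_1,\dots,a_6,x,y]$. Hence $v(\eta)\ge-O(v(\Delta))$, and $v(\Delta)\le3\Delta_v(E_1)$. Now \eqref{theta} bounds the sum of $m_v$ over the multiplicative places by $O(g+N+a(E_1))$. Therefore $d(E_1)\ll g+N+a(E_1)$. Applying Lemma~\ref{fejer} to $V(P)\in E_1(K)$ gives
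$$
3\,\h(P)\ge\h(V(P))\gg\frac{d(E_1)}{(g+1)^6}\ge\frac{d(E)}{3(g+1)^6}. \qedhere
$$
\end{proof}

\section{Siegel's Theorem at the Points of Order $p$}\label{approx}

Throughout this section $p>0$, and $E(K)$ contains a point $T$ of order $p$. Put $E_1=E/\langle T\rangle$. The dual of the quotient map is inseparable of degree $p$. So $E$ may be identified with $E_1^{(p)}$, and the quotient map with $V$. By \eqref{degree},
\begin{equation}\label{Tsmall}
\sum_vi_v(T)\le\frac d{24}.
\end{equation}

Fix a finite set $S$ of places, outside which $E$ has good ordinary reduction, and put
$$
\gamma=2g-2+\#S.
$$
For a non-torsion point $Q\in E(K)$ define
$$
\sigma_v(Q)=\sum_{c\in\FF_p^*}\lambda_v(Q-cT),\qquad
\rho_v(Q)=\max_{c\in\FF_p^*}i_v(Q-cT).
$$
Then $\sum_v\sigma_v(Q)=(p-1)\h(Q)$. The aim is to show that the places in $S$ contribute at most half of this, up to an error independent of $p$.

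\subsection{Local heights}

\begin{lemma}\label{sigma}
For every non-torsion $Q\in E(K)$,
$$
-O(d)\le\sum_{v\in S}\sigma_v(Q)\le\sum_{v\in S}\rho_v(Q)+O(d).
$$
The number of good supersingular places is at most $d/(12(p-1))$.
\end{lemma}

\begin{proof}
Suppose $m_v>0$, with Tate parameter $q$. The points of order $p$ correspond to $q^{c/p}$ for $0<c<p$. The distribution relation for $\mathbf B_2$ gives
$$
\sum_{c=1}^{p-1}\mathbf B_2\Bigl(x-\frac cp\Bigr)=\frac1p\mathbf B_2(px)-\mathbf B_2(x)=O(1).
$$
The term $\epsilon$ in (H3) is non-zero for at most one of the points $Q-cT$. Using (H1),
$$
-O(\Delta_v)\le\sigma_v(Q)\le\rho_v(Q)+O(\Delta_v).
$$
Taking $x=0$ shows also that $\sum_{c\ne0}\lambda_v(cT)\ge-m_v/12$.

Suppose $m_v=0$. By (H2), the points $cT$ with $c\ne0$ all have the same local height $\tau_v\ge0$, and at most one of the numbers $\lambda_v(Q-cT)$ exceeds $\tau_v$. Hence
$$
0\le\sigma_v(Q)\le\rho_v(Q)+\frac{\Delta_v}{12}+(p-1)\tau_v .
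$$
Since $\sum_{c\ne0}\h(cT)=0$, the last remark of the preceding paragraph gives
$$
(p-1)\sum_{m_v=0}\tau_v\le\frac d{12}.
$$
This proves the inequalities. At a good supersingular place $T$ reduces to $O$, so $\tau_v\ge1$. This proves the final assertion.
\end{proof}

\subsection{Descent by Frobenius}

Let $f\in K(E)$ have divisor $p(T)-p(O)$. Scale it so that $z^pf$ takes a value in $K^{*p}$ at $O$, where $z\in K(E)$ is a uniformizer at $O$. This condition does not depend on $z$.

The kernel of $F$ is Cartier dual to $\langle T\rangle$, so it is $\mu_p$. Descent along $F$ (see \cite{kramer,ulmer,voloch}) gives a homomorphism $E(K)\to K^*/K^{*p}$ with kernel $F(E_1(K))$, which sends $R\ne O,T$ to $f(R)$. Taking logarithmic derivatives gives a homomorphism
$$
\delta:E(K)\longrightarrow\Omega_K,\qquad
\delta(R)=\frac{\mathrm d\,f(R)}{f(R)}\quad(R\ne O,T),
$$
again with kernel $F(E_1(K))$. The same construction applies over finite separable extensions and over completions.

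\begin{lemma}\label{local}
Let $O\ne R\in E(K_v)$. Then
$$
v(\delta(R))+1\ge\max\{0,\;i_v(R)-i_v(T)\}.
$$
If $v\notin S$, then $v(\delta(R))\ge0$.
\end{lemma}

\begin{proof}
A logarithmic differential has at most a simple pole. For the first assertion, it may therefore be assumed that $i_v(R)>i_v(T)$. Use $z=-x/y$ on a minimal equation, and write
$$
z^pf=b_0\,(1+b_1z+b_2z^2+\cdots),\qquad b_0\in K^{*p}.
$$
Since $f$ is a polynomial in $x$ and $y$, the series converges for $v(z)>0$. It has no zero in $\overline{K_v}$ with $v(z)>i_v(T)$. Its Newton polygon then gives $v(b_s)\ge-s\,i_v(T)$ for all $s\ge1$. Hence $f(R)$ is a $p$-th power times $1+\varepsilon$, where $v(\varepsilon)\ge i_v(R)-i_v(T)>0$. The assertion follows from $\delta(R)=\mathrm d\varepsilon/(1+\varepsilon)$.

Let $v\notin S$. By additivity it may be assumed that $R\ne T$. The sections $T$ and $O$ are disjoint on the smooth model, and $z^pf/b_0$ equals $1$ along $O$. So the divisor of $f/b_0$ has no vertical component. It follows that $p\mid v(f(R))$, and then $\delta(R)$ has no pole.
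\end{proof}

For a non-zero $\alpha\in\Omega_K^{\otimes r}$, put $\nu_v(\alpha)=v(\alpha)+r$ if $v\in S$, and $\nu_v(\alpha)=v(\alpha)$ otherwise. Then
\begin{equation}\label{nu}
\sum_v\nu_v(\alpha)=r\gamma .
\end{equation}
By Lemma~\ref{local}, every $\nu_v(\delta(R))$ is non-negative. Together with \eqref{Tsmall}, this gives
\begin{equation}\label{basic}
\delta(R)\ne0\quad\Longrightarrow\quad
\gamma\ge0\ \text{ and }\ \sum_{v\in S}i_v(R)\le\gamma+\frac d{24}.
\end{equation}

\subsection{Characteristic two}

When $p=2$, an estimate is needed for points in the kernel of $\delta$ as well. The form $\mu$ below is a version of the Manin map of \cite{kramer,voloch}.

\begin{lemma}\label{two}
Let $p=2$ and $\delta(T)\ne0$. If $R\in E(K)$ is non-torsion and $\delta(R)=0$, then
$$
\sum_{v\in S}i_v(R)\le\frac12\h(R)+O(\gamma+d).
$$
\end{lemma}

\begin{proof}
Put $A=1/j(E_1)$. For a suitable $b\in K$, the curve $E$ has the equation
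$$
y^2+xy=x^3+b^2x^2+A^2,
$$
and $x$ refers to this equation throughout the proof. Then $T=(0,A)$, one may take $f=x$, and
$$
x(U+T)=\frac A{x(U)},\qquad x(2U)=\bigl(x(U)+x(U+T)\bigr)^2,\qquad\delta(T)=\frac{\mathrm dA}A .
$$
Put $\beta_v=\Delta_v+|v(A)|+i_v(T)$, so that $\sum_v\beta_v\ll d$. Over $\overline{K_v}$, the term $b^2x^2$ can be removed without changing $x$. The equation then becomes integral after scaling by an element of valuation $O(|v(A)|)$. Applying (H1) to the resulting equation and to a minimal one gives
\begin{equation}\label{naive}
i_v(U)=\tfrac12\max\{0,-v(x(U))\}+O(\beta_v)\qquad(O\ne U\in E(K_v)).
\end{equation}

Write $R=F(R_1)$ with $R_1\in E_1(K)$. Let $U$ and $U+T$ be the two preimages of $R_1$ under $V$. They are separable over $K$, and $2U=R$. Their $x$-coordinates are the roots of
\begin{equation}\label{quad}
X^2+\xi X+A=0,
\end{equation}
where $\xi\in K^*$ and $\xi^2=x(R)$. Differentiating \eqref{quad} gives $\mathrm dX/X=\mathrm d\xi/\xi+\mathrm dA/(\xi X)$. Multiplying over the two roots,
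\begin{equation}\label{mu}
\mu:=\delta(U)\,\delta(U+T)=\Bigl(\frac{\mathrm d\xi}\xi\Bigr)^2+\frac{\mathrm d\xi}\xi\,\delta(T)+x(R+T)\,\delta(T)^2\ \in\ \Omega_K^{\otimes2}.
\end{equation}

Suppose $\mu=0$, say $\delta(U)=0$. Then $\delta(U+T)\ne0$, so the two points are not conjugate, and both lie in $E(K)$. By \eqref{naive} and the duplication formula,
$$
i_v(R)\le2i_v(U)+2i_v(U+T)+O(\beta_v).
$$
Sum over $S$, using \eqref{degree} for $U$ and \eqref{basic} for $U+T$. Since $\h(U)=\h(R)/4$, the lemma follows in this case.

Suppose $\mu\ne0$. If $v\notin S$, then $V$ is \'etale at $v$, so $U\in E(K_v)$. Lemma~\ref{local} gives $\nu_v(\mu)\ge0$. For $v\in S$, the claim is that
\begin{equation}\label{claim}
i_v(R)\le2\nu_v(\mu)+O(\beta_v).
\end{equation}
If $2v(\xi)<v(A)$, the roots of \eqref{quad} have different valuations. Then $U\in E(K_v)$, and the labels can be chosen so that $v(x(U))=v(\xi)$. By \eqref{naive}, $i_v(R)=2i_v(U)+O(\beta_v)$. Now \eqref{claim} follows from Lemma~\ref{local} applied to the two factors of $\mu$.

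If $2v(\xi)\ge v(A)$, then $i_v(R)=O(\beta_v)$, and it is enough to show that $\nu_v(\mu)\ge-O(\beta_v)$. The first two terms in \eqref{mu} have at most double poles. As $\delta(T)=\delta(R+T)$, Lemma~\ref{local} and \eqref{naive} show that the third has
$$
\nu_v\ge v(x(R+T))+2i_v(R+T)-2i_v(T)\ge-O(\beta_v).
$$
This proves \eqref{claim}. By \eqref{nu}, $\sum_{v\in S}i_v(R)\le4\gamma+O(d)$.
\end{proof}

\subsection{The uniform inequality}

Applying \eqref{basic} separately to the $p-1$ points $Q-cT$ would lose a factor of $p$. A second differentiation deals with all of them together.

\begin{proposition}\label{siegel}
Let $Q\in E(K)$ be non-torsion, and suppose that $Q$ and $T$ do not both lie in $F(E_1(K))$. Then $\gamma\ge0$ and
$$
\sum_{v\in S}\sigma_v(Q)\le\frac{p-1}2\,\h(Q)+O(\gamma+d).
$$
\end{proposition}

\begin{proof}
That $\gamma\ge0$ follows from \eqref{basic}. By Lemma~\ref{sigma}, it suffices to prove the inequality with $\rho_v$ in place of $\sigma_v$.

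If $\delta(T)=0$, then $\delta(Q-cT)=\delta(Q)\ne0$ for all $c$. Lemma~\ref{local} gives $\rho_v(Q)\le\nu_v(\delta(Q))+i_v(T)$ for $v\in S$, and the sum is at most $\gamma+d/24$.

Now let $\delta(T)\ne0$, and put $\phi=\delta(Q)/\delta(T)\in K$. Then
$$
\delta(Q-cT)=(\phi-c)\,\delta(T).
$$

Suppose $\phi\notin\FF_p$. Then $\mathrm d\phi\ne0$. For otherwise $\phi=\psi^p$ with $\psi\in K$. The Cartier operator fixes logarithmic differentials, so it turns $\delta(Q)=\psi^p\delta(T)$ into $\delta(Q)=\psi\delta(T)$. This gives $\psi^p=\psi$, a contradiction. Since $v(\phi-c)\le v(\mathrm d\phi)+1$ for every $c\in\FF_p$, Lemma~\ref{local} gives
$$
\rho_v(Q)\le\nu_v(\delta(T))+\nu_v(\mathrm d\phi)+i_v(T)\qquad(v\in S).
$$
At $v\notin S$, a pole of $\phi$ has order at most $\nu_v(\delta(T))$, so $\nu_v(\mathrm d\phi)\ge-2\nu_v(\delta(T))$. By \eqref{nu}, $\sum_{v\in S}\nu_v(\mathrm d\phi)\le3\gamma$. Hence $\sum_{v\in S}\rho_v(Q)\le4\gamma+d/24$.

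Finally, suppose $\phi\in\FF_p$. For $c\ne\phi$, the form $\delta(Q-cT)$ is a non-zero constant multiple of $\delta(T)$. So
$$
\sum_{v\in S}\ \max_{c\in\FF_p,\ c\ne\phi}i_v(Q-cT)\le\gamma+\frac d{24}.
$$
If $\phi=0$, this is all that is needed. Otherwise there remains the one point $R=Q-\phi T$, for which $\delta(R)=0$ and $\h(R)=\h(Q)$. If $p\ge3$, then $(p-1)/2\ge1$, and \eqref{degree} bounds its contribution. If $p=2$, use Lemma~\ref{two}.
\end{proof}

\section{Primitive Divisors}\label{prim}

The curve is no longer assumed to have a rational point of order $p$. Let $r_v$ be the order of $P$ modulo the formal group at $v$, which may be infinite. Then $v$ occurs in $D_n$ if and only if $r_v\mid n$, and it is primitive if and only if $r_v=n$. The letter $\ell$ denotes a prime. Recall that
$$
\sum_\ell\frac1{\ell^2}<0.453 .
$$

\subsection{Indices prime to the characteristic}

This case follows the argument of \cite{silabc} and \cite{eims}.

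\begin{proof}[\sc Proof of Theorem~\ref{main} when $p\nmid n$.]
If $v$ occurs in $D_n$ and is not primitive, then $r_v\mid n/\ell$ for some $\ell\mid n$. By \eqref{formal}, $i_v(nP)=i_v((n/\ell)P)$. So \eqref{degree} gives
$$
\deg D_n^*\ge\deg D_n-\sum_{\ell\mid n}\deg D_{n/\ell}\ge0.547\,n^2\,\h(P)-O(nd).
$$
By Theorem~\ref{lang}, this is at least $n^2\h(P)/50$ when $n\ge C(g+1)^7$ and $C$ is large enough.
\end{proof}

\subsection{Indices divisible by the characteristic}

\begin{proof}[\sc Proof of Theorem~\ref{main} when $p\mid n$.]
Let $\Pi$ be the degree of the part of $D_n^*$ supported at good ordinary places. It will be shown that $\Pi\ge n^2\h(P)/50$.

\medskip
\emph{Choice of the curve.} By Lemma~\ref{frob}, the ratio $\Pi/\h(P)$ is the same for $(E,P)$ as for $(E^{(p)},F(P))$. So it may be assumed that $E(K^{\sep})$ contains a point $T$ of order $p$. Then $E=E_1^{(p)}$, where $E_1=E/\langle T\rangle$ is defined over $K$. If $P=F(P_1)$ with $P_1\in E_1(K)$, and $E_1(K^{\sep})$ also has a point of order $p$, replace $(E,P)$ by $(E_1,P_1)$. This lowers $\deg j$. After finitely many steps,
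\begin{equation}\label{minimal}
P\notin F(E_1(K))\quad\text{or}\quad T\notin F(E_1(K^{\sep})).
\end{equation}

\emph{Choice of the field.} Let $S$ be the set of bad or supersingular places of $K$. Put $K'=K(T)$, and let $S'$ be the set of places of $K'$ above $S$. The extension $K'/K$ is cyclic of degree $\kappa\mid p-1$, and is unramified outside $S$. Denote invariants computed over $K'$ by a dash. By the tame Riemann--Hurwitz formula,
$$
\h'=\kappa\h,\qquad d'\le\kappa d,\qquad\gamma'=\kappa(2g-2+\#S).
$$
By Lemma~\ref{sigma} over $K'$, the field $K$ has at most $d/12$ good supersingular places. It has at most $d$ bad places. Hence
\begin{equation}\label{budget}
\gamma'+d'\ll\kappa(g+d).
\end{equation}
Put $Q=(n/p)P$. For each prime $\ell\mid n$ with $\ell\ne p$, put $Q_\ell=(n/p\ell)P$.

\medskip
\emph{The places in $S'$.} Let $s\ge0$ be the largest integer for which there is a chain of Frobenius isogenies
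$$
E_s\longrightarrow\cdots\longrightarrow E_1\longrightarrow E_0=E
$$
over $K'$, such that $Q$ and $T$ are the images of points $Q^{[s]},T^{[s]}\in E_s(K')$. The claim is that $p^s$ divides $n/p$.

Write $n/p=p^tb$ with $p\nmid b$, and suppose $s\ge t+1$. Let $P_{t+1}\in E_{t+1}(\overline K)$ and $P_1\in E_1(\overline K)$ be the unique preimages of $P$. Then $p^tbP_{t+1}$ is the preimage of $Q$, so it is rational over $K'$. On $E_{t+1}$, multiplication by $p^tb$ is $F^t$ followed by a separable isogeny. Therefore $P_1=F^t(P_{t+1})$ is separable over $K$. Since $F(P_1)=P$, it is also purely inseparable over $K$, and so $P_1\in E_1(K)$. Moreover $T\in F(E_1(K'))$, because $s\ge1$. This contradicts \eqref{minimal}, and proves the claim.

By the maximality of $s$, Proposition~\ref{siegel} applies to $E_s$, $Q^{[s]}$ and $T^{[s]}$ over $K'$. By Lemma~\ref{frob}, the discriminant degree of $E_s$ is at most $d'$, and passing from $E_s$ to $E$ multiplies all local heights by $p^s\le n/p$. With \eqref{budget}, this gives
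\begin{equation}\label{inS}
\sum_{w\in S'}\sigma_w(Q)\le\frac{p-1}2\,\h'(Q)+O\Bigl(\frac np\,\kappa(g+d)\Bigr).
\end{equation}

\emph{The places outside $S'$.} Let $w\notin S'$. Then $\lambda_w=i_w$, and $\langle T\rangle$ maps isomorphically onto the $p$-torsion of the reduction. So $\sigma_w(Q)\ge0$, and it is positive exactly when the reduction of $Q$ has order $p$. Suppose this happens. Then $r_w\mid n$ and $r_w\nmid n/p$, and $\sigma_w(Q)=i_w(Q-cT)$ for a unique $c\in\FF_p^*$.

If $r_w=n$, then $w$ lies above a good ordinary primitive divisor. The formal group has height one, so
$$
i_w(nP)=i_w\bigl(p(Q-cT)\bigr)=p\,\sigma_w(Q).
$$
These places therefore contribute $\kappa\Pi/p$ in total.

If $r_w\ne n$, then $r_w\mid n/\ell$ for some prime $\ell\ne p$ dividing $n$. The reduction of $Q_\ell$ then has order $p$, and so equals that of $c'T$ for some $c'\in\FF_p^*$. Applying \eqref{formal} to $Q-\ell c'T=\ell(Q_\ell-c'T)$ gives $\sigma_w(Q)=\sigma_w(Q_\ell)$.

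By the lower bound in Lemma~\ref{sigma},
$$
\sum_{w\notin S'}\sigma_w(Q_\ell)\le\frac{p-1}{\ell^2}\,\h'(Q)+O(d').
$$
There are at most $n/p$ primes $\ell$ to consider. Hence
\begin{equation}\label{outS}
\sum_{w\notin S'}\sigma_w(Q)\le\frac{\kappa\Pi}p+0.453\,(p-1)\h'(Q)+O\Bigl(\frac np\,\kappa d\Bigr).
\end{equation}

\emph{Conclusion.} The left sides of \eqref{inS} and \eqref{outS} add up to
$$
(p-1)\h'(Q)=\kappa(p-1)\frac{n^2}{p^2}\,\h(P).
$$
Add the two inequalities and multiply by $p/\kappa$. This gives
$$
\Pi\ge0.047\Bigl(1-\frac1p\Bigr)n^2\,\h(P)-O\bigl(n(g+d)\bigr).
$$
Since $d\ge1$, Theorem~\ref{lang} gives $g+d\le(g+1)d\ll(g+1)^7\h(P)$. Therefore
$$
\Pi\ge\Bigl(0.0235-O\Bigl(\frac{(g+1)^7}n\Bigr)\Bigr)n^2\,\h(P).
$$
For a suitable absolute constant $C$, this is at least $n^2\h(P)/50$ whenever $n\ge C(g+1)^7$. It is positive by Theorem~\ref{lang}.
\end{proof}

\end{document}
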